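# Vortex bending at any elongation and interaction strength in Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vortex lines of the three-dimensional Gross–Pitaevskii equation in a rotating, axially symmetric harmonic trap. We prove that, for every elongation, every repulsive interaction, and all rotation speeds outside an explicit finite set, no ground state has a straight vortex line parallel to the rotation axis, except possibly the axis itself. We also obtain the shape of the lines in three regimes. When $\Omega>\omega_\perp-\omega_z$, their ends follow the power law $r\propto|z|^{(\omega_\perp-\Omega)/\omega_z}$. At fast rotation the ground state contains arbitrarily many such lines, which never close into rings. In long, weakly interacting clouds they bend according to one explicit profile.

## I. Introduction

A waterspout is seldom straight, and one naturally blames the wind. A quantized vortex in a symmetric trap has no such disturbance acting on it. The early theory of rotating condensates accordingly pictured the ground state as a bundle of straight lines parallel to the rotation axis [2].

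García-Ripoll and Pérez-García [1] found numerically that this picture fails in elongated traps with many atoms, where both single vortices and small lattices bend. Bent vortices were later observed [3]. Reference [1] also asked for the analytic form of the lines, and conjectured that some of them close into rings outside the cloud.

The analytical results closest to ours are the following.

(i) In the Thomas–Fermi limit a single vortex is described by a line energy [4–6]. Its minimizer is straight in oblate traps and can be bent in sufficiently prolate ones [7].

(ii) This energy, and a vortex density model for many lines, have been derived rigorously as limits of the Gross–Pitaevskii energy [8,9].

(iii) Ground states break the axial symmetry at large coupling [10]. This does not determine the shape of their vortices.

(iv) At fast rotation the problem reduces to the lowest Landau level (LLL) [11]. There the vortex pattern is well studied [12,13], but the lines are straight by construction.

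Straight off-centre lines also solve the local induction model on a Gaussian background [14]. To our knowledge, none of these works decides whether an actual vortex line of the Gross–Pitaevskii equation, at given finite parameters, can be straight.

In this paper we decide this for lines off the axis. The bending of lattices reported in [1] needs neither a large elongation nor many atoms, and it also occurs in spherical and oblate traps. The proof uses analyticity. A line that is vertical somewhere remains so all the way to infinity, and there the cubic term can be computed and shown to displace it.

Section II develops the tools. In Sec. III we prove the bending theorem and then study the shape of the lines. Section IV contains our conclusions and the questions that remain open.

## II. Mathematical tools

### A. The mean-field model

In transverse oscillator units, a *stationary state* is a finite-energy solution of

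$$
\mu\psi=\Big[-\tfrac12\Delta+\tfrac12\big(r^2+z^2/\gamma^2\big)-\Omega L_z+U|\psi|^2\Big]\psi,\qquad \int|\psi|^2=1. \tag{1}
$$

Here $L_z=-i\partial_\theta$, $\gamma=\omega_\perp/\omega_z>0$ is the elongation, $U=Ng>0$ is the interaction, and $0<\Omega<1$. A *ground state* minimizes the corresponding energy at unit norm. By the usual elliptic bootstrap, stationary states are Schwartz functions. They are also real analytic [15].

Put $w=x+iy$, $s=z/\sqrt\gamma$ and $u(w,s)=\gamma^{1/4}\psi$. Then (1) becomes

$$
(H+B-\nu)u=-f,\qquad f=G|u|^2u, \tag{2}
$$

where $G=U\sqrt\gamma$, $\nu=\gamma(\mu-1)-\frac12$, and

$$
H=\tfrac12(-\partial_s^2+s^2-1),\qquad B=\gamma\big(-\tfrac12\Delta_\perp+\tfrac12r^2-\Omega L_z-1\big).
$$

The normalized eigenfunctions of $H$ are the Hermite functions $\chi_n$, with eigenvalues $n\ge0$. Those of $B$ are the Laguerre–Gauss modes $e_{jk}$, $j,k\geq 0$, which have angular momentum $j-k$ and eigenvalues

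$$
\sigma j+\sigma'k,\qquad \sigma=\gamma(1-\Omega),\quad \sigma'=\gamma(1+\Omega).
$$

The modes $e_{j0}=w^je^{-|w|^2/2}/\sqrt{\pi j!}$ span the LLL, and $\Pi$ denotes the projection onto it. For $0\le\alpha_1,\alpha_2<1$ we have Mehler's formula [16],

$$
\sum_{j,k}\alpha_1^j\alpha_2^k|e_{jk}(w)|^2=\frac{1}{\pi(1-\alpha_1\alpha_2)}\exp\Big[-|w|^2\frac{(1-\alpha_1)(1-\alpha_2)}{1-\alpha_1\alpha_2}\Big]. \tag{3}
$$

We regard $u(s)$ as a function of $w$ and write primes for $\partial_s$. The norm of $L^2(\mathbb R^2)$ is $\|\cdot\|$, and $\|\xi\|_n=\|(1+B)^n\xi\|$. The latter is equivalent to the oscillator Sobolev norm of order $2n$. Thus, for $n\ge1$,

$$
\sup|\xi|\le C\|\xi\|_1,\qquad \|\xi_1\bar\xi_2\xi_3\|_n\le C_n\|\xi_1\|_n\|\xi_2\|_n\|\xi_3\|_n.
$$

### B. Variational bounds

Ground states minimize $\mathcal E[u]=\langle u,(H+B)u\rangle+\frac G2\int|u|^4$. For any stationary state, (2) gives $\nu=\mathcal E+\frac G2\int|u|^4$, so $0<\nu\le2\mathcal E$.

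**Lemma 1.** *Ground states satisfy $\mathcal E\le\sqrt{G\sigma}$ and $\nu\le2\sqrt{G\sigma}$.*

*Proof.* Take the trial state $\chi_0\,n^{-1/2}\sum_{j<n}e^{i\theta_j}e_{j0}$ and average over independent uniform phases. Since $\sum_j|e_{j0}|^2=1/\pi$, the mean of $\int|u|^4$ is at most $(2\pi)^{-1/2}\,2/(\pi n)$. Some choice of phases therefore has $\mathcal E\le\sigma(n-1)/2+G/(7n)$. Choose $n=\lceil\sqrt{G/\sigma}\,\rceil$. ∎

### C. Transverse modes in the tail of the cloud

Equation (2) can be written as

$$
u''=(s^2-1+2B-2\nu)u+2f. \tag{4}
$$

For real $\beta$, let $D_\beta$ solve $D''=(s^2-1+2\beta-2\nu)D$ with $D_\beta\sim s^{\nu-\beta}e^{-s^2/2}$ as $s\to+\infty$. For an eigenvalue $\beta$ of $B$, let $P_\beta$ be the spectral projection.

**Lemma 2.** *There are functions $\Phi_\beta\in\ker(B-\beta)$ such that, for all $n\geq 1$ and $\Lambda\ge0$,*

$$
\Big\|u(s)-\sum_{\beta<\Lambda}D_\beta(s)\Phi_\beta\Big\|_n=O\big(s^{\nu-\Lambda}e^{-s^2/2}\big)\qquad(s\to+\infty). \tag{5}
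$$

*If $\|f\|=O(s^ce^{-3s^2/2})$, then $P_\beta u-D_\beta\Phi_\beta$ is $O(s^{c-2}e^{-3s^2/2})$ and its derivative is $O(s^{c-1}e^{-3s^2/2})$. The same statements hold at $-\infty$, with other functions $\Phi_\beta$.*

*Proof.* Let $y$ be the part of $u$ in the spectral subspace $B\ge\Lambda$. By (4), in the sense of distributions,

$$
\|y\|_n''\ge(s^2-1+2\Lambda-2\nu)\|y\|_n-2\|f\|_n .
$$

First take $\Lambda=0$. For large $s$ we have $\|f\|_n\le C\|u\|_n^3\le\|u\|_n$, so the maximum principle gives $\|u\|_n\le CD_{-1}$. Hence $\|f\|_n=O(s^ce^{-3s^2/2})$ for some $c$.

For general $\Lambda$, the function $CD_\Lambda-e^{-s^2}$ is now a supersolution for large $s$. Therefore $\|y\|_n=O(D_\Lambda)$.

Finitely many modes remain, and each obeys a scalar equation. Its homogeneous solutions are $D_\beta$ and a growing solution $\tilde D_\beta\sim s^{\beta-\nu-1}e^{s^2/2}$. By variation of constants, $P_\beta u-D_\beta\Phi_\beta$ is a constant multiple of

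$$
D_\beta\int_s^\infty\tilde D_\beta P_\beta f-\tilde D_\beta\int_s^\infty D_\beta P_\beta f .
$$

This gives the stated bounds. ∎

The next lemma shows that the expansion (5) is not empty, and that it begins below the chemical potential. The argument adapts the logarithmic convexity method of Agmon and Nirenberg [17].

**Lemma 3.** *After reflecting $s\to-s$ if necessary, $\Phi_\beta\ne0$ for some $\beta\le\nu$.*

*Proof.* Put $h=\|u\|$ and $I(s)=\int_s^\infty2t\,h(t)^2dt$. For large $|s|$, the function $h^2$ is convex by (4) and tends to zero. By analyticity it does not vanish on a half-line. It therefore has a largest critical point $s_0$, and after reflection we may assume $s_0\ge0$. Then $h>0$ on $[s_0,\infty)$, $h'(s_0)=0$, and $h'<0$ beyond $s_0$.

Pairing (4) with $u'$ and integrating from $s$ to infinity gives

$$
\|u'\|^2-\langle u,(s^2-1+2B-2\nu)u\rangle-G\!\int|u|^4d^2w=I .
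$$

Pairing (4) with $u$ and using this identity, we obtain

$$
hh''+h'^2=2\|u'\|^2-I+G\!\int|u|^4d^2w .
$$

Since $\|u'\|\ge|h'|$, it follows that $hh''\ge h'^2-I$. Define $Z=(h'^2-I)/h^2-s^2$. On $[s_0,\infty)$,

$$
h''\ge(s^2+Z)h,\qquad Z'=\frac{2h'}{h^3}\,(hh''-h'^2+I)\le0. \tag{6}
$$

Suppose that $\Phi_\beta=0$ for all $\beta\le\nu$. By (5), $m=he^{s^2/2}$ tends to zero. There are then arbitrarily large points $s_1$ such that $m\le m(s_1)$ on $[s_1,\infty)$. At such a point $h'\le-s_1h$ and $I<h^2$, so $Z(s_1)>-1$.

By (6), $Z>-1$ and $h''>(s^2-1)h$ on all of $[s_0,\infty)$. Hence $(h'+sh)e^{-s^2/2}$ increases strictly to its limit $0$. But its value at $s_0$ is $s_0h(s_0)e^{-s_0^2/2}\ge0$, a contradiction. ∎

### D. A weighted inequality

To sum over infinitely many modes we need an estimate that is uniform in the eigenvalue. We use the standard commutator proof of Carleman inequalities, as in [18].

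**Lemma 4.** *Let $\varphi=\frac32s^2+\alpha\log s$. There is $s_1\geq 1$, depending only on $\alpha$, with the following property. Let $y\in C^2[s_1,\infty)$ vanish near $s_1$, and suppose that $\xi=e^\varphi y$ satisfies $\xi=O(s^{-3})$ and $\xi'=O(s^{-2})$. Then, for every real $c$,*

$$
\int s^2e^{2\varphi}|y|^2ds\le\int e^{2\varphi}\,|y''-(s^2+c)y|^2ds .
$$

*Proof.* Put $W=\varphi'^2-s^2-c$. Then

$$
e^\varphi\big(y''-(s^2+c)y\big)=(\xi''+W\xi)-(2\varphi'\xi'+\varphi''\xi).
$$

The squared modulus of the right side is at least the cross term. Integrate the cross term by parts on $[s_1,M]$. The boundary terms are $O(M^{-3})$, and what remains is

$$
\int 4\varphi''|\xi'|^2+(2\varphi'W'-\varphi'''')|\xi|^2 .
$$

Here $\varphi''\to3$ and $2\varphi'W'-\varphi''''\sim96s^2$. Neither coefficient depends on $c$. ∎

### E. Following the cloud along the axis

Put $v=e^{s^2/2}u$, $\tilde f=e^{s^2/2}f$ and $Q_t=e^{s^2/2}e^{-tH}e^{-s^2/2}$. Explicitly, $(Q_t\xi)(s)$ is the Gaussian average of $\xi$ with mean $se^{-t}$ and variance $(1-e^{-2t})/2$. For every $T>0$, Duhamel's formula applied to (2) gives

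$$
v=e^{\nu T}e^{-TB}Q_Tv-\int_0^Te^{\nu t}e^{-tB}Q_t\tilde f\,dt. \tag{7}
$$

For $a\in\mathbb C$, define the linear functional

$$
E_t(a)\xi=e^{(e^{2\sigma t}-1)|a|^2/2}\,(e^{-tB}\xi)(ae^{\sigma t}).
$$

On the LLL it is simply evaluation at $a$. By (3), with $\alpha_1=e^{-2\sigma t}$ and $\alpha_2=e^{-2\sigma't}$,

$$
\|E_t(a)\|^2=\frac{1}{\pi(1-\alpha_1\alpha_2)}\exp\Big[|a|^2\frac{\alpha_2(1-\alpha_1)^2}{\alpha_1(1-\alpha_1\alpha_2)}\Big]\le\frac{e^{\kappa|a|^2}}{\pi(1-e^{-4\gamma t})}, \tag{8}
$$

where $\kappa=(1-\Omega)/\Omega$. We used that the coefficient of $|a|^2$ is at most $2\sigma te^{-4\gamma\Omega t}$. As $t\to\infty$, the squared norm tends to $1/\pi$, which is the squared norm of the LLL part alone. Hence $E_t(a)$ converges in norm to $\xi\mapsto(\Pi\xi)(a)$, locally uniformly in $a$.

Now set $\rho=\sqrt{2+s^2}$, $T=\log\rho$ and $\tau=\rho e^{-t}$. Define

$$
V(a,s)=\rho^{-\nu}e^{(\rho^{2\sigma}-1)|a|^2/2}\,v(a\rho^\sigma,s),
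$$

which is a positive multiple of $u(a\rho^\sigma,s)$. Evaluating (7) at the point $(a\rho^\sigma,s)$ gives

$$
V(a,s)=E_T(a)\big[(Q_Tv)(s)\big]-\int_0^T\tau^{-\nu}e^{(\tau^{2\sigma}-1)|a|^2/2}E_t(a\tau^\sigma)\big[(Q_t\tilde f)(s)\big]dt. \tag{9}
$$

Let $\eta=\sup_se^{s^2}\|f(s)\|$, which is finite by Lemma 2. A Gaussian integration gives $\|(Q_t\tilde f)(s)\|\le\eta\exp(-s^2e^{-2t}/3)$. Also $s^2e^{-2t}\ge\tau^2-2$ and $\tau\ge1$. By (8), the integrand in (9) is therefore bounded by

$$
C_\gamma\,\eta\,(1+t^{-1/2})\exp\Big[\tfrac12|a|^2\big((1+\kappa)\tau^{2\sigma}-1\big)-\tfrac13\tau^2\Big]. \tag{10}
$$

## III. Results

### A. Bent vortex lattices for any elongation and interaction

We call $\Omega$ *resonant* for a state with chemical potential $\mu$ if there are coprime integers $0<p<q$ such that

$$
\Omega=\frac{q-p}{q+p}\qquad\text{and}\qquad(1+\Omega)\,p\le\mu-1-\frac1{2\gamma}. \tag{11}
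$$

**Theorem 1.** *Let $U>0$ and $\gamma>0$ be arbitrary. If $\Omega$ is not resonant for a stationary state, that state does not vanish on any segment that is parallel to the rotation axis and lies off it.*

*For a ground state, resonance requires $pq\le4U/\sqrt\gamma$. The conclusion therefore holds for all ground states outside a finite set of speeds, and at every speed if $U<\sqrt\gamma/2$.*

*Proof.* Condition (11) says that $\sigma q=\sigma'p\le\nu$. For a ground state, Lemma 1 then gives $\sigma\sigma'pq\le4G\sigma$. Since $\sigma'\geq\gamma$, the bound on $pq$ follows.

Now assume that $\Omega$ is not resonant and that $u$ vanishes on a vertical segment over $w_0\ne0$. By analyticity, $u(w_0,s)=0$ for all $s$.

*Step 1: the leading mode.* Let $\beta_*$ be the least eigenvalue with $\Phi:=\Phi_{\beta_*}\ne0$. By Lemma 3 we may assume $\beta_*\le\nu$.

A degenerate eigenvalue can occur only if $\sigma/\sigma'$ is a fraction $p/q$ in lowest terms, and it is then at least $\sigma'p$. So $\beta_*$ is simple. Hence $\Phi$ is a nonzero multiple of $A(r)e^{im\theta}$, where $A$ is a real Laguerre–Gauss profile.

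Put $b=\beta_*-\nu$. By (5), in every norm $\|\cdot\|_n$,

$$
s^{3b}e^{3s^2/2}f(s)\to G|\Phi|^2\Phi\qquad(s\to+\infty). \tag{12}
$$

*Step 2: every mode is small on the line.* Evaluate (5) at $w_0$ for increasing values of $\Lambda$. By induction, $\Phi_\beta(w_0)=0$ for every $\beta$.

Let $y_\beta(s)=(P_\beta u)(w_0,s)$. It solves

$$
y_\beta''-(s^2-1+2\beta-2\nu)y_\beta=2(P_\beta f)(w_0,s).
$$

By Lemma 2 and (12), $y_\beta=O(s^{-3b-2}e^{-3s^2/2})$ and $y_\beta'=O(s^{-3b-1}e^{-3s^2/2})$. Lemma 4 therefore applies, with $\alpha=3b-1$, to $y_\beta$ multiplied by a fixed cutoff that rises from $0$ to $1$ in $(s_1,s_1+1)$.

For any $\xi$ we have $|(P_\beta\xi)(w_0)|\le C(1+\beta)^{-6}\|\xi\|_7$. This bounds the terms produced by the cutoff. Together with (12), it also gives $e^\varphi|(P_\beta f)(w_0,s)|\le C(1+\beta)^{-6}/s$. Consequently

$$
\big\|s^{3b}e^{3s^2/2}y_\beta\big\|_{L^2(s_1+1,\infty)}\le C(1+\beta)^{-6},
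$$

with $C$ independent of $\beta$. There are $O(\Lambda^2)$ eigenvalues below $\Lambda$, so we may multiply by $\beta^3$ and sum. We obtain

$$
s^{3b}e^{3s^2/2}\,(B^3u)(w_0,s)\in L^2(s_1+1,\infty). \tag{13}
$$

*Step 3: the equation on the line.* Since $f=O(|w-w_0|^3)$ and $B$ has order two, both $f$ and $Bf$ vanish on the line.

Evaluating (4) on the line gives $Bu=0$ there. Applying $B$ to (4) then gives $B^2u=0$ on the line. Applying $B^2$ gives

$$
(B^3u)(w_0,s)=-(B^2f)(w_0,s).
$$

By (12), the function in (13) tends to the constant $-G\,B^2(|\Phi|^2\Phi)(w_0)$. Being square integrable, it must tend to zero. Thus

$$
B^2\big(A^3e^{im\theta}\big)(w_0)=0. \tag{14}
$$

*Step 4: this coefficient is not zero.* At $r_0=|w_0|$ we have $A(r_0)=0$. The radial equation then gives $A'(r_0)\ne0$ and $A''(r_0)=-A'(r_0)/r_0$. With $t=r-r_0$,

$$
A^3=A'(r_0)^3\Big(t^3-\frac{3t^4}{2r_0}+O(t^5)\Big).
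$$

Only radial derivatives of order three and four contribute to (14). They enter $B^2$ as $\frac{\gamma^2}{4}(\partial_r^4+2r^{-1}\partial_r^3)$. The left side of (14) therefore equals

$$
\frac{\gamma^2}{4}\cdot\frac{-36+12}{r_0}\,A'(r_0)^3e^{im\theta_0}=-\frac{6\gamma^2}{r_0}A'(r_0)^3e^{im\theta_0}\ne0 .
$$

This contradiction proves the theorem. ∎

Suppose in addition that the state is even in $z$. A line that crosses the plane $z=0$ at a regular zero is vertical at the crossing. If it lies off the axis, Theorem 1 then shows that it is not straight in any direction.

The theorem applies at the parameters $U=9000$, $\gamma\simeq18.7$ of Ref. [1], in the symmetric trap. The trial state $\exp[-r^2/8-z^2/(2\cdot37^2)]$, once normalized, has energy below $5.04$. The inequality $\nu\le2\mathcal E$ then gives $\mu-1-1/(2\gamma)<8.1$.

For $\Omega=0.41$, $0.55$ and $0.65$, the quantity $(1+\Omega)p$ equals $83.19$, $13.95$ and $11.55$. These three speeds are not resonant. The fourth speed shown in [1], $\Omega=0.6$, has $p=1$ and is not covered.

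### B. Shape of the lines far from the centre

**Theorem 2.** *Let $\sigma=\gamma(1-\Omega)<1$, and let $U>0$ be arbitrary. For any stationary state, the series*

$$
F(a)=\sum_j\langle e_{j0},\Phi_{\sigma j}\rangle\frac{a^j}{\sqrt{\pi j!}}
$$

*defines an entire function. As $s\to+\infty$,*

$$
s^{-\nu}e^{(s^2+|w|^2)/2}\,u(w,s)\Big|_{w=as^\sigma}\longrightarrow F(a) \tag{15}
$$

*locally uniformly in $a$. If $\nu<\sigma'$, then $F\not\equiv0$ for at least one of the two ends of the cloud.*

*Proof.* Let $(M\xi)(\tau)=\pi^{-1/2}\int e^{-(s'-\tau)^2}\xi(s')\,ds'$. As $s\to+\infty$ at fixed $\tau$, we have $t\to\infty$ and $se^{-t}\to\tau$. Hence, in $L^2(\mathbb R^2)$,

$$
(Q_t\tilde f)(s)\to(M\tilde f)(\tau),\qquad(Q_Tv)(s)\to(Mv)(1).
$$

Since $\sigma<1$, the exponent in (10) is at most $C-\tau^2/4$ for bounded $a$. The range $t\le1$, where $\tau\ge\rho/e$, contributes $o(1)$ to (9). On the remaining range we use dominated convergence in $\tau$.

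Write $\mathcal B\xi(a)=e^{|a|^2/2}(\Pi\xi)(a)$, which is an entire function of $a$. We obtain, locally uniformly,

$$
e^{|a|^2/2}V(a,s)\to\mathcal B[(Mv)(1)](a)-\int_1^\infty\tau^{-\nu-1}\,\mathcal B[(M\tilde f)(\tau)](a\tau^\sigma)\,d\tau .
$$

The limit is entire. Its coefficient of $a^j/\sqrt{\pi j!}$ is

$$
\langle e_{j0},(Mv)(1)\rangle-\int_1^\infty\tau^{\sigma j-\nu-1}\langle e_{j0},(M\tilde f)(\tau)\rangle\,d\tau .
$$

Projecting (7) on $e_{j0}$ shows that this number equals $\lim\rho^{\sigma j-\nu}\langle e_{j0},v(s)\rangle$. By Lemma 2, that limit is $\langle e_{j0},\Phi_{\sigma j}\rangle$. Since $\rho/s\to1$, (15) follows.

Finally, if $\nu<\sigma'$, the nonzero mode given by Lemma 3 lies in the LLL. ∎

Suppose that $F\not\equiv0$. In any bounded range of $a$, the zeros of $u$ accumulate only at zeros of $F$. Around each zero of $F$, the circulation of $u$ equals its multiplicity for large $s$. Each zero $a\ne0$ therefore gives a vortex line, or a bundle of lines, with $w\sim as^\sigma$. In physical units,

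$$
r\ \propto\ |z|^{(\omega_\perp-\Omega)/\omega_z}.
$$

The exponent does not depend on the interaction. The hypothesis $\sigma<1$ holds at every speed in spherical and oblate traps.

### C. Do the vortex lines close into rings?

We now show that bent lines are present in ground states for every $U$ and $\gamma$, and we follow them along the whole axis.

**Theorem 3.** *Fix $U,\gamma,\varepsilon>0$ and an integer $\ell\geq 1$. There is $\Omega_0<1$ such that every ground state with $\Omega_0<\Omega<1$ has the following property. There are disjoint closed discs $\mathcal D_1,\dots,\mathcal D_\ell\subset\{|a|>1\}$, of radius at most $\varepsilon$, such that $u$ has no zero on the wall of any of the tubes*

$$
\big\{\big(a\,(2+s^2)^{\sigma/2},\,s\big):\ a\in\mathcal D_i,\ s\in\mathbb R\big\},
$$

*and $u$ has positive circulation around every cross-section. Each tube contains a connected component of the nodal set that runs from $s=-\infty$ to $s=+\infty$.*

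These components widen away from the axis like $|z|^\sigma$ at both ends. They are not straight, they do not close into rings, and they do not reconnect with one another.

*Proof.* Put $R=(1-\Omega)^{-1/4}$. Constants below depend only on $U$ and $\gamma$. Lemma 1 gives $\mathcal E+\nu+\int|u|^4\le CR^{-2}$.

*Step 1: the source is small.* We have

$$
B+\gamma=\tfrac\gamma2\big(-i\nabla_\perp-\Omega(-y,x)\big)^2+\tfrac\gamma2(1-\Omega^2)r^2,\qquad u=e^{\nu}e^{-(H+B+G|u|^2)}u .
$$

The diamagnetic inequality [19] therefore gives $|u|\le e^{\nu+\gamma}e^{-H}e^{\gamma\Delta_\perp/2}|u|$.

The heat operator maps $L^4(\mathbb R^2)$ to $L^6(\mathbb R^2)$. The kernel of $e^{-H}$ has $L^{4/3}$ norm $Ce^{-s^2\tanh(1)/2}$ in its second variable, and $\tanh1>2/3$. Thus $\|u(s)\|_{L^6}\le Ce^{-s^2/3}\|u\|_{L^4(\mathbb R^3)}$, and

$$
\eta\le CR^{-3/2}.
$$

*Step 2: approximation uniform in $s$.* Write

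$$
u=\Psi(w)e^{-s^2/2}+u^\perp, \tag{16}
$$

where the first term is the orthogonal projection of $u$ on the span of the functions $\chi_0e_{j0}$. On the orthogonal complement, $H+B\ge\min(1,\gamma)$. Since $\nu\to0$, Eq. (2) gives $\|u^\perp\|_{L^2(\mathbb R^3)}\le C\eta$.

Insert (16) in the first term of (9). The part $\Psi$ contributes exactly $\Psi(a)$. The Gaussian kernel of $Q_T$ has its mean in $[-1,1]$ and its variance in $[\frac14,\frac12]$. By the Cauchy–Schwarz inequality, $\|(Q_Te^{s^2/2}u^\perp)(s)\|\le C\eta$.

Let $|a|\le R^2$, and take $\Omega$ so close to $1$ that $\Omega\ge\frac12$ and $\sigma\le\frac14$. Then $\kappa|a|^2\le2$ and $\sigma|a|^2\le\gamma$. So $\|E_T(a)\|\le C$, and the exponent in (10) is at most $(1+\gamma)\tau-\tau^2/3$. Equation (9) now yields

$$
\sup_{s\in\mathbb R}|V(a,s)-\Psi(a)|\le CR^{-3/2}\qquad(|a|\le R^2). \tag{17}
$$

*Step 3: points around which $\Psi$ is spread out.* Put $\Xi=R\Psi$. We know that $\|\Psi\|^2\to\pi^{-1/2}$. The energy bound and the identity $\int|w|^2|e_{j0}|^2=j+1$ give $\int|w|^2|\Psi|^2\le CR^2$. The projection in (16) has a kernel of Gaussian modulus, so it is bounded on $L^4$. For a suitable constant $K$ we thus have

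$$
\int_{|a|\le KR}|\Xi|^2\ge c_1R^2,\qquad\int|\Xi|^4\le C_1R^2 .
$$

By the Cauchy–Schwarz inequality, there are $c_2,c_3>0$ such that the set $\mathcal G=\{|a|\le KR:\ |\Xi(a)|\ge c_2\}$ has area at least $c_3R^2$. We remove two subsets from $\mathcal G$.

1. Remove the centres of discs on which the mean of $|\Xi|^4$ exceeds $C_2$. By the Hardy–Littlewood maximal inequality, their area is at most $c_3R^2/4$ if $C_2$ is large.

2. For a fixed $L\le R$, remove the points $a_0$ such that $\mathcal G\cap\{|a-a_0|\le L\}$ has area less than $\vartheta L^2$. Covering $\mathcal G$ by squares of diameter $L$ shows that their area is at most $CK^2\vartheta R^2$. This is at most $c_3R^2/4$ for a small $\vartheta$ that does not depend on $L$.

The remaining set has area at least $c_3R^2/2$. For large $R$ it contains $\ell$ points whose distances from one another and from the origin exceed $R^{1/2}$.

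*Step 4: zeros near these points.* Suppose that the assertion about the tubes fails along a sequence $\Omega\to1$. For each chosen point $a_0$, consider

$$
\Xi(a_0+\zeta)\,e^{-i\,\mathrm{Im}(\bar a_0\zeta)} .
$$

This is $e^{-|\zeta|^2/2}$ times an entire function of $\zeta$. The mean value inequality on unit discs and the first removal bound its modulus by $C_3(1+|\zeta|)^{1/2}$, with $C_3$ independent of $L$.

By Montel's theorem, a subsequence converges locally uniformly to a function $\Xi_\infty$ of the same form. By the second removal, $|\Xi_\infty|\ge c_2/2$ on a subset of $\{|\zeta|\le L\}$ of area at least $\vartheta L^2$.

Suppose that $\Xi_\infty$ has no zero. By Hadamard's theorem, $\log|\Xi_\infty|$ is then a quadratic polynomial with Laplacian $-2$. In some direction its second derivative is at most $-1$. On each chord of the disc in that direction it is at most $\log C_3+\frac12\log(1+L)$. It can therefore exceed $\log(c_2/2)$ only on a length $C\sqrt{\log L}$ of the chord. This gives $\vartheta L^2\le CL\sqrt{\log L}$, which is false once $L$ is fixed large enough.

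So $\Xi_\infty$ has a zero. Surround it by a circle of radius at most $\varepsilon$ on which $\Xi_\infty\ne0$. On the corresponding circle near $a_0$, $\Xi$ is eventually bounded away from zero and has positive winding number. By (17), $|RV-\Xi|\le CR^{-1/2}$ there, for all $s$. Hence $V(\cdot,s)$ has no zero on the circle and has the same winding number. Doing this at all $\ell$ points contradicts the choice of the sequence.

Finally, the Leray–Schauder continuation principle [20] gives, for every $M$, a connected set of zeros in each tube joining $s=-M$ to $s=M$. The nodal set is real analytic, so only finitely many of its components meet the section $s=0$ of the tube. One of them serves for all $M$. ∎

### D. Shape of the lines inside the cloud

In long, weakly interacting condensates the bending can also be computed where the density is large. Define

$$
S(s)=\sqrt\pi\int_0^se^{t^2}\big[\operatorname{erf}(\sqrt2\,t)-\operatorname{erf}t\big]\,dt .
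$$

This even function solves

$$
-\tfrac12S''+sS'=1-\sqrt2\,e^{-s^2}. \tag{18}
$$

It behaves as $(\sqrt2-1)s^2$ near the origin and as $\log|s|$ at infinity.

**Theorem 4.** *Consider a sequence of ground states with $\gamma\to\infty$, $\sigma\to0$ and $G/\sigma\to\lambda\in(0,\infty)$. Along a subsequence there are entire functions $F_\sigma$, converging locally uniformly to some $F_0\not\equiv0$, such that*

$$
e^{(s^2+|w|^2)/2}\,u(w,s)=e^{\nu S(s)}F_\sigma\big(we^{-\sigma S(s)}\big)+o(\sigma) \tag{19}
$$

*locally uniformly in $(w,s)$. In particular, near each simple zero of $F_0$ the vortex line satisfies, for bounded $z/\sqrt\gamma$,*

$$
w(z)=w(0)\big[1+\gamma(1-\Omega)\,S(z/\sqrt\gamma)\big]+o(\sigma). \tag{20}
$$

*Proof.* Let $Je_{jk}=je_{jk}$. By Lemma 1, $\mathcal E$ and $\nu$ are $O(\sigma)$. Thus the mean value of $j$ in the state $u$ is bounded, and those of $n$ and $k$ tend to zero. It follows that $u$ is bounded in $L^6$ and precompact in $L^2$.

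Along a subsequence, $\nu/\sigma\to\hat\nu$ and $u\to\Psi_0e^{-s^2/2}$ in $L^2$, where $\Psi_0=F_0e^{-|w|^2/2}\ne0$ lies in the LLL. Also $f/\sigma$ converges weakly in $L^2$ to $\lambda|\Psi_0|^2\Psi_0e^{-3s^2/2}$. Projecting (2) on $\chi_0e_{j0}$ and passing to the limit gives

$$
(J-\hat\nu)\Psi_0=-\frac{\lambda}{\sqrt2}\,\Pi\big(|\Psi_0|^2\Psi_0\big). \tag{21}
$$

The remainder in (16) is

$$
u^\perp(w,s)=-\sum_{(n,k)\ne(0,0)}\ \sum_j\frac{\chi_n(s)\,e_{jk}(w)}{n+\sigma j+\sigma'k-\nu}\,\langle\chi_ne_{jk},f\rangle .
$$

The denominators are eventually at least $(n+k)/2$. By (3), $\sum_j|e_{jk}|^2=1/\pi$ for each $k$. On bounded intervals $\chi_n^2\le C(1+n)^{-1/2}$, and $\sum(1+n)^{-1/2}(n+k)^{-2}$ is finite.

By dominated convergence, the coefficients multiplying $\langle\chi_ne_{jk},f\rangle$ converge in $\ell^2$, locally uniformly in $(w,s)$. In the limit the terms with $k\ge1$ vanish, and the other denominators become $n$. Using the weak convergence of $f/\sigma$, then (21) and (18), we find

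$$
\frac{u^\perp}{\sigma}\to(J-\hat\nu)\Psi_0\;H^{-1}\big[(\sqrt2e^{-s^2}-1)e^{-s^2/2}\big]=-(S+c)\,e^{-s^2/2}(J-\hat\nu)\Psi_0
$$

locally uniformly. Here $H^{-1}$ acts on the complement of $\chi_0$, and $c$ is a constant.

On the entire factor of an LLL function, $J$ acts as $w\partial_w$. Define

$$
F_\sigma=e^{|w|^2/2}\Psi-\sigma c\,(wF_0'-\hat\nu F_0).
$$

The left side of (19) then equals $F_\sigma-\sigma S\,(wF_0'-\hat\nu F_0)+o(\sigma)$. This is the first-order expansion of the right side.

Near a simple zero of $F_0$, the function $F_\sigma$ has one simple zero $a_\sigma$. By (19) and the winding number, $u(\cdot,s)$ vanishes nearby. Each such zero satisfies $we^{-\sigma S(s)}=a_\sigma+o(\sigma)$, which gives (20). ∎

Equation (21) is the stationarity condition of the LLL model of Ref. [2]. To this order, every horizontal section of the cloud is a dilated copy of one solution of that model. The dilation does not depend on the number or arrangement of the vortices. Near the midplane the profile is

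$$
r(z)\simeq r(0)\big[1+(\sqrt2-1)(1-\Omega)z^2\big].
$$

At large $|z|$, the logarithmic growth of $S$ agrees with the power law of Theorem 2.

## IV. Conclusions

We have proved that off-axis vortex lines bend in the full Gross–Pitaevskii equation, for every elongation and interaction and all but finitely many rotation speeds. This extends the numerical finding of Ref. [1] on vortex lattices from long, strongly interacting clouds to every axially symmetric harmonic trap. The straightening seen there at small $\gamma$ or $U$ can be exact only for a line on the axis, at least away from resonant speeds. Theorems 2–4 answer, in their respective regimes, the request of Ref. [1] for an analytic description of the lines.

Several questions remain open.

- Theorem 1 does not treat the resonant speeds (11), traps with transverse asymmetry, or straight lines that are not parallel to the axis. It does not decide when a central vortex leaves the axis.
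- Theorem 1 gives no lower bound on the curvature, which may be very small inside the cloud.
- Formula (20) requires a simple zero of $F_0$. We have not proved that these zeros are simple.
- Theorem 3 excludes reconnection only for the lines it constructs, at fast rotation. The simulations of Ref. [1] have $\gamma(1-\Omega)>6$, where the bound (10) no longer decays. The vortex ring conjecture remains open in that regime.
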